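\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cst}{\ifmmode\mathrm{C}^*\else{$\mathrm{C}^*$}\fi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\mathbin{\overline{\otimes}}}
\newcommand{\atens}{\otimes_{\mathrm{alg}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathds{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\is}[2]{\left(#1\,\middle|\,#2\right)}

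\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}

\title[Quantum families of state-preserving maps]{Quantum families of state-preserving maps and the existence of quantum automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum families of maps, Podle\'s condition, quantum automorphism group, von Neumann algebra}
\subjclass[2020]{Primary 46L67, Secondary 46L10, 46L89}

\begin{document}

\begin{abstract}
Skalski and So{\l}tan proved that Wang's quantum automorphism group of a finite dimensional \cst-algebra with a faithful state is universal among state-preserving quantum families of invertible maps. We determine all pairs, consisting of a von Neumann algebra and a normal state, for which a compact quantum group with this universal property exists. The algebra has to be a product, possibly infinite, of matrix algebras, and the state may fail to be faithful only in an explicitly described way. We also show that the invertibility assumption (the Podle\'s condition) can be dropped exactly when the algebra is a product of matrix algebras and the state is faithful. No separability is assumed.
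\end{abstract}

\maketitle

\section{Introduction}

A von Neumann algebra $\sM$ with a normal state $\phi$ is the noncommutative counterpart of a probability space, and it is natural to ask whether its symmetries form a compact quantum group. For finite dimensional $\sM$ and faithful $\phi$ the answer is given by the quantum automorphism group $\Aut(\sM,\phi)$ of Wang (\cite{Wang}), which is universal among compact quantum groups acting on $(\sM,\phi)$. Building on \cite{qs,apqs}, Skalski and So{\l}tan showed in \cite[Theorem 3.4]{SS} that much more is true: every $\phi$-preserving \emph{quantum family of invertible maps} factorizes through the action of $\Aut(\sM,\phi)$, although the space indexing the family carries no group structure. Here invertibility means the density condition of Podle\'s (\cite{podles}). Their theorem has three hypotheses: the algebra is finite dimensional, the state is faithful, and the family is invertible.

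Earlier work bears on the first and the third of these. For infinite dimensional algebras universal quantum groups are known to exist once additional structure is required to be preserved, such as an orthogonal filtration (\cite{BS}). Infinite products of matrix algebras equipped with weights of counting type were studied by Voigt and Rollier (\cite{Voigt,Rollier}), and lead to quantum groups which are in general not compact. As for invertibility, So{\l}tan conjectured in \cite[Section 7]{qs} that all maps of a finite quantum space preserving a faithful state form a compact quantum group; for coactions of compact quantum groups on finite quantum spaces see also \cite[Section 9]{Daws}.

In this article we find the exact range of validity of the theorem of Skalski and So{\l}tan. Let $\sM$ be any von Neumann algebra and $\phi$ any normal state on it. We prove (Theorem \ref{mainB}) that a compact quantum group universal for $\phi$-preserving quantum families of invertible maps exists if and only if
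\begin{itemize}
\item $\sM=\prod_iM_{n_i}(\CC)$, so that $\phi=\sum_i\Tr(\rho_i\,\cdot\,)$ for some positive matrices $\rho_i$,
\item each $\rho_i$ has kernel of dimension at most one, and
\item the singular matrices $\rho_i$ have pairwise different values of $\Tr(\rho_i^{-1})$, the inverse being taken on the support.
\end{itemize}
In all other cases there is a single $\phi$-preserving invertible family which factorizes through no compact quantum group action at all. Further (Theorem \ref{mainA}), every $\phi$-preserving quantum family is invertible if and only if $\sM$ is a product of matrix algebras and $\phi$ is faithful. Thus for faithful states on such products both finite dimensionality and the Podle\'s condition can be removed from \cite[Theorem 3.4]{SS}.

The positive results come from an operator inequality involving the numbers $\Tr(\rho_i^{-1})$. These numbers appear in Banica's notion of a $\delta$-form (\cite{Banica}), and De Commer, Freslon and Yamashita used them to decompose Wang's quantum groups into free products (\cite[Section 4.3]{DFY}). The main tool for constructing non-invertible families is an embedding theorem (Theorem \ref{embed}). It implies, for instance, that every von Neumann algebra with separable predual and a faithful normal state admits a state-preserving quantum family of embeddings into $L^\infty[0,1]$, and also into $\B(\ell^2)$ with any faithful normal state.

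The article is organized as follows. Section \ref{prel} fixes the terminology. In Section \ref{products} we treat products of matrix algebras and construct the universal quantum groups. Section \ref{auto} contains the embedding theorem and the characterization of automatic invertibility, and Section \ref{exist} the criterion for existence of the quantum automorphism group. A lemma on orthonormal bases, needed only in the non-separable case, is proved in the Appendix.

\section{Quantum families of maps on von Neumann algebras}\label{prel}

Throughout, $\sM$ is a von Neumann algebra and $\phi$ is a normal state on $\sM$ with support $s$ and GNS triple $(H_\phi,\pi_\phi,\xi)$. The von Neumann tensor product is denoted by $\vtens$. Comparison of projections, standard forms and modular theory are used as in \cite{Tak}. For a compact quantum group $\GG$ we write $\Pol(\GG)$ for its Hopf $*$-algebra and $\C(\GG)$ for the universal completion of the latter.

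\begin{definition}\label{DefFam}
A \emph{quantum family of maps} on $\sM$, indexed by a von Neumann algebra $\sB$, is a normal unital $*$-homomorphism $\beta\colon\sM\to\sM\vtens\sB$. It \emph{preserves} $\omega\in\sM_*$ if $(\omega\tens\id)\beta(x)=\omega(x)\I$ for all $x\in\sM$, and it \emph{fixes} $x\in\sM$ if $\beta(x)=x\tens\I$. It is \emph{invertible} if the linear span of $\beta(\sM)(\I\tens\sB)$ is weak$^*$ dense in $\sM\vtens\sB$.
\end{definition}

If $\sM$ is finite dimensional, a family indexed by a unital \cst-algebra $\sB$ can be regarded as indexed by $\sB^{**}$. By the Hahn--Banach theorem our notion of invertibility then coincides with that of \cite[Definition 3.1]{SS}.

A finite dimensional subspace $E\subset\sM$ is \emph{invariant} for $\beta$ if $\beta(E)\subset E\tens\sB$. Given a basis $(x_j)$ of $E$, the \emph{matrix} $u$ of $\beta$ on $E$ is defined by $\beta(x_j)=\sum_ix_i\tens u_{i,j}$. If $u$ is invertible then
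\begin{equation}\label{inverse}
x_i\tens\I=\sum_j\beta(x_j)\bigl(\I\tens(u^{-1})_{j,i}\bigr).
\end{equation}
So $\beta$ is invertible whenever invariant subspaces with invertible matrices span a weak$^*$ dense subspace of $\sM$.

Suppose that $\beta$ preserves $\phi$ and that $\sB\subset\B(K)$. Suppressing $\pi_\phi$ from the notation, we define an isometry $V$ on $H_\phi\tens K$ by
\begin{equation}\label{V}
V(x\xi\tens\eta)=\beta(x)(\xi\tens\eta),\qquad x\in\sM,\ \eta\in K.
\end{equation}
If $\beta$ is invertible then $V$ is unitary. Indeed, a vector orthogonal to the range of $V$ is orthogonal to $X(\xi\tens\eta)$ for all $\eta\in K$ and $X\in\beta(\sM)(\I\tens\sB)$, hence for all $X\in\sM\vtens\sB$.

We will use two elementary constructions. First, if $z$ is a central projection, a family $\beta$ on $z\sM$ has the \emph{trivial extension} $x\mapsto\beta(zx)+(\I-z)x\tens\I$ to $\sM$. The extension preserves $\phi$ if $\beta$ preserves $\phi|_{z\sM}$, and it is invertible if and only if $\beta$ is. Second, any set of families $\beta_j$ on $\sM$, indexed by $\sB_j$, has a \emph{direct sum} indexed by $\prod_j\sB_j$. It is invertible and $\phi$-preserving if all the $\beta_j$ are.

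\begin{definition}\label{DefAct}
An \emph{action} of a compact quantum group $\GG$ on $\sM$ is a unital $*$-homomorphism $\alpha\colon\cM\to\cM\atens\Pol(\GG)$ which turns a weak$^*$ dense unital $*$-subalgebra $\cM\subset\sM$ into a $\Pol(\GG)$-comodule. A family $\beta$ \emph{factorizes} through $\alpha$ if
\[
\beta|_{\cM}=(\id\tens\Lambda)\circ\alpha
\]
for some unital $*$-homomorphism $\Lambda\colon\C(\GG)\to\sB$. We call $\beta$ \emph{precompact} if it factorizes through an action of some compact quantum group.

We say that $\GG$ is \emph{universal} for a class of families if it has an action $\alpha$ which extends to a member of the class indexed by $\C(\GG)^{**}$, and every member of the class factorizes through $\alpha$ with a unique $\Lambda$.
\end{definition}

This notion of an action is deliberately weak, which makes the non-existence results stronger: actions in the usual sense give actions in our sense by restriction to the algebraic core (\cite{podles}). The universal actions constructed below will be products of ordinary actions on finite dimensional \cst-algebras.

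\begin{lemma}\label{precompact}
Let $\beta$ be a precompact family. Then
\begin{enumerate}
\item the union of the finite dimensional invariant subspaces of $\beta$ is weak$^*$ dense in $\sM$, and $\beta$ is invertible;
\item if $0\neq\omega\in\sM_*$ and $b\in\sB$ satisfy $(\omega\tens\id)\beta(x)=\omega(x)b$ for all $x\in\sM$, then $bb^*=\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The comodule $\cM$ is the union of its finite dimensional subcomodules. Each of them has a basis $(x_j)$ in which the matrix of $\alpha$, hence also the matrix $u$ of $\beta$, is unitary. Together with \eqref{inverse} this gives (1). For (2) choose the subcomodule so that the row vector $w=(\omega(x_j))_j$ is non-zero. Then $wu=bw$, so $\|w\|^2\I=wuu^*w^*=\|w\|^2bb^*$.
\end{proof}

\section{Products of matrix algebras}\label{products}

In this section $\sM=\prod_{i\in I}M_{n_i}(\CC)$, with minimal central projections $z_i$, and $\phi=\sum_i\Tr(\rho_i\,\cdot\,)$. Choose matrix units $e^i_{k,l}$ such that $\rho_i=\sum_{l=1}^{r_i}\rho_{i,l}e^i_{l,l}$ with $0\leq r_i\leq n_i$ and $\rho_{i,l}>0$. Put
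\[
d_i=\sum_{l=1}^{r_i}\rho_{i,l}^{-1},
\]
so that $d_i=0$ exactly when $\rho_i=0$. For $\lambda\geq0$ let
\[
\I_\lambda=\sum_{d_i=\lambda}z_i,\qquad q_\lambda=\sum_{d_i\leq\lambda}z_i,\qquad\sM_\lambda=\I_\lambda\sM.
\]
We call the algebras $\sM_\lambda$ the \emph{levels} of $\phi$. If $d_i>0$ then $\phi(z_i)\geq1/d_i$. Hence $\sM_\lambda$ is finite dimensional for every $\lambda>0$, and only countably many levels are non-zero.

\begin{definition}\label{DefAF}
The state $\phi$ is \emph{almost faithful} if for every $\lambda\geq0$ the projection $f_\lambda=(\I-s)\I_\lambda$ is zero or minimal in $\sM$. Equivalently, $n_i-r_i\leq1$ for all $i$, and the blocks with $n_i-r_i=1$ have pairwise different numbers $d_i$.
\end{definition}

Let $(e_a)_{a\in J_i}$ be the list of the elements $\rho_{i,l}^{-1/2}e^i_{k,l}$ with $k\leq n_i$ and $l\leq r_i$, and let $J$ be the disjoint union of the finite sets $J_i$. Then $(e_a)_{a\in J_i}$ is a basis of $z_i\sM s$, the vectors $(e_a\xi)_{a\in J}$ form an orthonormal basis of $H_\phi$, and
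\begin{equation}\label{index}
\sum_{a\in J_i}e_ae_a^*=d_iz_i.
\end{equation}

Let $\beta$ be a $\phi$-preserving family. Since $(\phi\tens\id)\beta(\I-s)=0$ and $\phi\tens\id$ is faithful on $s\sM s\vtens\sB$, we have $\beta(s)\geq s\tens\I$. Define projections $t$, $c_{i,k}$ and positive operators $T_{i,k}$ by
\[
t=\beta(s)-s\tens\I,\qquad c_{i,k}=(z_i\tens\I)\beta(z_k),\qquad T_{i,k}=(z_i\tens\I)\sum_{b\in J_k}\beta(e_b)\,t\,\beta(e_b)^*.
\]

\begin{lemma}\label{key}
For every $\phi$-preserving family we have
\begin{equation}\label{ineq}
(d_k-d_i)c_{i,k}\leq T_{i,k},\qquad i,k\in I.
\end{equation}
Equality holds for all $i,k$ if and only if the isometry $V$ of \eqref{V} is unitary.
\end{lemma}

\begin{proof}
Let $v_{a,b}$ and $p_{a,b}$ be the entries of $V$ and of the projection $\I-VV^*$ with respect to the basis $(e_a\xi)_{a\in J}$. Thus $v_{a,b}=(\phi\tens\id)\bigl((e_a^*\tens\I)\beta(e_b)\bigr)$. Expanding in the basis of $z_i\sM s$ we get
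\[
\beta(e_b)(z_is\tens\I)=\sum_{a\in J_i}e_a\tens v_{a,b}.
\]
Put $Y_b=\sum_{a\in J_i}e_a\tens p_{a,b}$. By \eqref{index},
\[
D_i:=d_iz_i\tens\I-\sum_{b\in J}\beta(e_b)(z_is\tens\I)\beta(e_b)^*
=\sum_{a,a'\in J_i}e_ae_{a'}^*\tens p_{a,a'}=\sum_{b\in J}Y_bY_b^*,
\]
where the sums over $J$ converge strongly. So $D_i\geq0$. As the $e_a$ are linearly independent, all the $D_i$ vanish if and only if $VV^*=\I$. Finally, $D_i$ commutes with the projections $\beta(z_k)$, which sum to $\I$. Using $s\tens\I=\beta(s)-t$, $e_bs=e_b$ and \eqref{index} we find that $D_i\beta(z_k)=(d_i-d_k)c_{i,k}+T_{i,k}$.
\end{proof}

\begin{proposition}\label{faithful}
Let $\phi$ be faithful and let $\beta$ be a $\phi$-preserving family. Then $\beta$ fixes each $\I_\lambda$, and its matrix on $\sM_\lambda$ in a $\phi$-orthonormal basis is unitary. In particular $\beta$ is invertible.
\end{proposition}

\begin{proof}
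Here $t=0$, so \eqref{ineq} shows that $c_{i,k}=0$ when $d_k>d_i$. In other words $q_\lambda\tens\I\leq\beta(q_\lambda)$ for all $\lambda$. The faithful map $\phi\tens\id$ takes the same value on both sides, so they are equal. It follows that $c_{i,k}=0$ whenever $d_i\neq d_k$, i.e.\ that $\beta$ fixes each $\I_\lambda$. Now both sides of \eqref{ineq} vanish, so $V$ is unitary. But $V$ is the direct sum of the matrices of $\beta$ on the levels.
\end{proof}

When $\phi$ is not faithful, we use the equality case of Lemma \ref{key} to compare $d_i$ and $d_k$ in the opposite direction.

\begin{proposition}\label{almost}
Let $\phi$ be almost faithful. There exists a faithful normal state $\psi$ on $\sM$ such that a $\phi$-preserving family is invertible if and only if it preserves $\psi$.
\end{proposition}

\begin{proof}
Define $\omega_\lambda\in\sM_*$ by $f_\lambda xf_\lambda=\omega_\lambda(x)f_\lambda$, with $\omega_\lambda=0$ if $f_\lambda=0$. Applying a family to this identity we see that a family which fixes $f_\lambda$ preserves $\omega_\lambda$. Let $\psi$ be the normalization of $\phi+\sum_\lambda\varepsilon_\lambda\omega_\lambda$, where the sum runs over the non-zero levels and the numbers $\varepsilon_\lambda>0$ are summable. Then $\psi$ is faithful, so families preserving it are invertible by Proposition \ref{faithful}. It remains to show that an invertible $\phi$-preserving family $\beta$ fixes $s$ and all the $\I_\lambda$.

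Since $V$ is unitary, $(d_k-d_i)c_{i,k}=T_{i,k}\geq0$. Hence $c_{i,k}=0$ when $d_k<d_i$, and $g_\lambda=q_\lambda\tens\I-\beta(q_\lambda)$ is a projection. As $(\phi\tens\id)(g_\lambda)=0$, it annihilates $\xi\tens K$. It commutes with $\beta(\sM)$, so it annihilates the range of $V$, which is all of $H_\phi\tens K$. The kernel of $\pi_\phi$ is $\sM_0$, so $(z_i\tens\I)g_\lambda=0$ whenever $d_i>0$. Taking $\lambda=d_i$ we conclude that
\begin{equation}\label{diag}
c_{i,k}=0\qquad\text{if }d_i>0\text{ and }d_k\neq d_i.
\end{equation}
Thus for $d_i>0$ all the $T_{i,k}$ vanish, i.e.\ $(z_i\tens\I)\beta(e_b)t=0$ for all $b\in J$. Since $s$ lies in the weak$^*$ closed span of the $e_b$ and $\beta(s)t=t$, we obtain
\begin{equation}\label{tzero}
t\leq\I_0\tens\I.
\end{equation}

Fix $\lambda>0$ with $\sM_\lambda\neq0$. By \eqref{diag} and \eqref{tzero} the formula $\beta_\lambda(x)=(\I_\lambda\tens\I)\beta(x)$ defines a family on $\sM_\lambda$ which preserves $\phi|_{\sM_\lambda}$ and fixes $f_\lambda$. It therefore preserves $\phi+\omega_\lambda$, which is faithful on $\sM_\lambda$. By Proposition \ref{faithful} its matrix in some basis $(x_j)$ of $\sM_\lambda$ is unitary. As $\beta$ is invertible, $X=\beta(\I_\lambda)(\I_0\tens\I)$ is the weak$^*$ limit of a net of the form $\sum_j\beta(x_j)(\I\tens b_{j,\nu})$. Multiplying by $\I_\lambda\tens\I$ we get $\sum_j\beta_\lambda(x_j)(\I\tens b_{j,\nu})\to0$. By unitarity $b_{j,\nu}\to0$ weak$^*$ for each of the finitely many $j$, so $X=0$.

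Together with \eqref{diag} this shows that $\beta$ fixes $\I_\lambda$ for all $\lambda>0$, and hence also $\I_0$. Finally $t\leq\beta(s)\leq\beta(\I-\I_0)=(\I-\I_0)\tens\I$, so $t=0$ by \eqref{tzero}.
\end{proof}

The universal objects can now be constructed level by level, by the method of \cite{Wang} and \cite{SS}.

\begin{theorem}\label{construction}
Let $\sM$ be a product of matrix algebras and let $\phi$ be almost faithful. Then there exists a compact quantum group $\GG$ universal for invertible $\phi$-preserving families. If $\phi$ is faithful, $\GG$ is universal for all $\phi$-preserving families.
\end{theorem}

\begin{proof}
Take $\psi$ as in Proposition \ref{almost}, with $\psi=\phi$ if $\phi$ is faithful. In both statements the class in question consists of the families preserving $\phi$ and $\psi$. Let $\sM^{(1)},\sM^{(2)},\dotsc$ be the non-zero levels of $\psi$. They are finite dimensional; choose a $\psi$-orthonormal basis $(x^n_j)_j$ in each $\sM^{(n)}$. Let $\sA$ be the universal unital \cst-algebra generated by the entries of unitary matrices $u^n$, subject to the relations which say that for each $n$ the formula
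\[
\alpha_n(x^n_j)=\sum_ix^n_i\tens u^n_{i,j}
\]
defines a unital $*$-homomorphism $\sM^{(n)}\to\sM^{(n)}\tens\sA$ preserving the restrictions of $\phi$ and $\psi$. The identity matrices satisfy these relations, so $\sA\neq0$.

The maps $(\alpha_n\tens\id)\circ\alpha_n$ have the same properties and unitary matrices. So there is a unital $*$-homomorphism $\Delta\colon\sA\to\sA\tens\sA$ with $\Delta(u^n_{i,j})=\sum_ku^n_{i,k}\tens u^n_{k,j}$. Since $\alpha_n$ is a $*$-map, the matrix $\overline{u^n}=\bigl((u^n_{i,j})^*\bigr)$ is conjugate to $u^n$ by a scalar matrix, and so it is invertible. By \cite{RemCQG}, a unital \cst-algebra generated by the entries of a matrix $u$, with $u$ and $\overline{u}$ invertible and with a comultiplication of the above form, defines a compact quantum group. This applies to $u^1\oplus\dotsm\oplus u^n$ for each $n$, and the cancellation laws pass to the closure of an increasing union. Thus $(\sA,\Delta)$ defines a compact quantum group $\GG$. The $*$-algebra $\Pol(\GG)$ is generated by the $u^n_{i,j}$, and $\sA=\C(\GG)$.

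The product of the $\alpha_n$ is a family indexed by $\sA^{**}$ which preserves $\phi$ and $\psi$. It restricts to an action $\alpha$ on the linear span of $\I$ and the $\sM^{(n)}$. If $\beta$ is any family preserving $\phi$ and $\psi$, then by Proposition \ref{faithful} it restricts to a family on each $\sM^{(n)}$, and its matrices satisfy the defining relations of $\sA$. This yields the required $\Lambda$, which is unique because the $u^n_{i,j}$ generate $\sA$.
\end{proof}

\begin{remark}\label{RemConstr}
\noindent\begin{enumerate}
\item For faithful $\phi$ the algebra $\C(\GG)$ is the unital full free product of the algebras $\C\bigl(\Aut(\sM_\lambda,\phi_\lambda)\bigr)$, where $\phi_\lambda$ is the normalized restriction of $\phi$ to $\sM_\lambda$. For finite dimensional $\sM$ this is the decomposition of \cite[Section 4.3]{DFY}.
\item The map $\Lambda$ takes values in the \cst-algebra generated by the entries of the matrices of $\beta$. So the theorem covers families indexed by unital \cst-algebras. If such a family is an action of a compact quantum semigroup, evaluation on the $u^n_{i,j}$ shows that $\Lambda$ intertwines the comultiplications. In particular all the conclusions of \cite[Theorem 3.4]{SS} hold without the Podle\'s condition.
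\end{enumerate}
\end{remark}

\section{Automatic invertibility}\label{auto}

In this section we show that Proposition \ref{faithful} cannot be extended to any other pair $(\sM,\phi)$. The idea is to embed $\sM\oplus\sM$ into $\sM$ by a state-preserving quantum family, and then to restrict to the diagonal.

Let $\sN$ be a von Neumann algebra with a faithful normal state $\psi$, acting on its GNS space $H$ with cyclic vector $\xi_\psi$. For a vector $\eta$ in $H$, or in a direct sum of copies of $H$, let $\omega_\eta$ be the corresponding functional on $\sN$. The subspace $D=\sN'\xi_\psi$ is dense in $H$, and the functionals $\omega_\eta$ with $\eta\in D$ are exactly the positive functionals dominated by a multiple of $\psi$.

The subspace $D$ contains an orthonormal basis of $H$. For separable $H$ this follows by the Gram--Schmidt process. In general apply Lemma \ref{onb} to the set $\{y\xi_\psi:y\in\sN',\ \|y\|\leq1\}$. Moreover \emph{every unit vector $\eta\in D$ belongs to such a basis}. Indeed, if $\epsilon$ is a member of one such basis, there is a unitary which maps $\epsilon$ to $\eta$ and is the identity on $\{\epsilon,\eta\}^\perp$, and this unitary maps $D$ into $D$.

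\begin{lemma}\label{cells}
Let $\kappa\geq\dim H$ be an infinite cardinal. For each $m\in\NN$ let $(w^m_a)_{a\in A_m}$ be a probability vector, where $m\in A_m\subset\NN$, and assume that $w^m_m\to0$. Then there are a non-empty set $C$ with $|C|\leq\kappa$, a function $m\colon C\to\NN$, and a direct sum of copies of $H$ with an orthonormal basis $\{\zeta_{c,a}:c\in C,\ a\in A_{m(c)}\}$, such that each $\zeta_{c,a}$ lies in one of the copies and
\begin{equation}\label{average}
\sum_{a\in A_{m(c)}}w^{m(c)}_a\,\omega_{\zeta_{c,a}}=\psi,\qquad c\in C.
\end{equation}
If $H$ is separable, we can also arrange that $\zeta_{c,a}$ and $\zeta_{c',a}$ lie in different copies whenever $c\neq c'$.
\end{lemma}

\begin{proof}
We add copies of $H$, each with an orthonormal basis contained in $D$, and label the basis vectors, in countably many stages. Start with one copy, none of whose basis vectors is labelled.

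At each stage do the following for every basis vector $\eta$ which is present and unlabelled at the beginning of that stage. Introduce a new index $c$, choose $m=m(c)$ so large that $w^m_m<1$ and $w^m_m\omega_\eta\leq\psi$, and put $\zeta_{c,m}=\eta$. The state
\[
(1-w^m_m)^{-1}(\psi-w^m_m\omega_\eta)
\]
is dominated by a multiple of $\psi$, so it equals $\omega_{\eta'}$ for a unit vector $\eta'\in D$. For each $a\in A_m\setminus\{m\}$ add a new copy of $H$, with an orthonormal basis in $D$ containing $\eta'$, and let $\zeta_{c,a}$ be the vector $\eta'$ of that copy. Then \eqref{average} holds for $c$.

Every basis vector receives exactly one label, either when its copy is added or at the next stage. Each stage introduces at most $\kappa$ indices and copies, so $|C|\leq\kappa$. If $H$ is separable, a new copy has at most one labelled vector and countably many unlabelled ones. Since any sufficiently large $m$ is allowed, we can give all basis vectors of that copy different second indices.
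\end{proof}

For an infinite cardinal $\kappa$, call $\sM$ \emph{$\kappa$-diffuse} if for no non-zero projection $p\in\sM$ can the points of $p\sM p$ be separated by fewer than $\kappa$ normal functionals. Thus $\aleph_0$-diffuse means diffuse, i.e.\ without minimal projections.

\begin{theorem}\label{embed}
Let $\phi$ be faithful and let $\kappa$ be an infinite cardinal. Assume that either $\sM=\B(\ell^2)$ and $\kappa=\aleph_0$, or $\sM$ is $\kappa$-diffuse. Let $\sN$ be a von Neumann algebra with a faithful normal state $\psi$ whose GNS space has dimension at most $\kappa$. Then there are a non-zero Hilbert space $K$ and a normal unital $*$-homomorphism $\gamma\colon\sN\to\sM\vtens\B(K)$ such that
\[
(\phi\tens\id)\gamma(x)=\psi(x)\I,\qquad x\in\sN.
\]
\end{theorem}

\begin{proof}
In both cases we use Lemma \ref{cells}, and write $\pi$ for the normal representation of $\sN$ on the direct sum constructed there.

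Let $\sM=\B(\ell^2)$, and let $(\epsilon_a)_{a\in\NN}$ be an orthonormal basis of eigenvectors of the density of $\phi$, with eigenvalues $\rho_a$. Take $A_m=\NN$ and $w^m_a=\rho_a$ for all $m$. Identifying $\zeta_{c,a}$ with $\epsilon_a\tens\delta_c$ turns $\pi$ into a map $\gamma\colon\sN\to\sM\vtens\B(\ell^2(C))$. The $(c,c')$ entry of $(\phi\tens\id)\gamma(x)$ is
\[
\sum_a\rho_a\is{\zeta_{c,a}}{\pi(x)\zeta_{c',a}}.
\]
For $c=c'$ this is $\psi(x)$ by \eqref{average}. For $c\neq c'$ each term vanishes, since the two vectors lie in different copies of $H$.

Now let $\sM$ be $\kappa$-diffuse. We first show that any set $F\subset\sM_*$ with $|F|<\kappa$ annihilates some self-adjoint unitary. This is the extreme point argument from Lindenstrauss's proof of Lyapunov's theorem (\cite{Lind}). We may assume that $F$ consists of hermitian functionals. The self-adjoint contractions annihilated by $F$ form a non-empty weak$^*$ compact convex set; let $y$ be one of its extreme points. If $y^2\neq\I$, then $y$ has a non-zero spectral projection $p$ with $\|yp\|<1$. By assumption $F$ annihilates a non-zero $h\in p\sM p$, which can be taken self-adjoint. Then $y\pm\varepsilon h$ lie in our set for small $\varepsilon$, a contradiction.

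Take for $w^m$ the uniform distribution on $A_m=\{1,\dotsc,m\}$. Let $K$ be the space of $\pi$, and let $P_c$ be the projection onto the finite dimensional space $K_c=\operatorname{span}\{\zeta_{c,a}:a\in A_{m(c)}\}$. By \eqref{average} the normalized trace of $P_c\pi(x)P_c$ on $K_c$ is $\psi(x)$. Choose a finite group $G_c$ of unitaries acting irreducibly on $K_c$. As $\sM$ is diffuse, there are projections $(p_{c,g})_{g\in G_c}$ in $\sM$ with sum $\I$ and $\phi(p_{c,g})=|G_c|^{-1}$.

Well-order $C$ so that each element has fewer than $\kappa$ predecessors. By the above we can choose recursively self-adjoint unitaries $y_c\in\sM$ such that
\begin{equation}\label{signs}
\phi(p_{c,g}\,y_c\,y_{c'}\,p_{c',g'})=0,\qquad g\in G_c,\ g'\in G_{c'},
\end{equation}
for all $c'<c$. By complex conjugation \eqref{signs} holds for all $c'\neq c$. Define a unitary $U\in\sM\vtens\B(K)$ and the map $\gamma$ by
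\[
U=\bigoplus_{c\in C}\ \sum_{g\in G_c}p_{c,g}y_c\tens g,\qquad\gamma(x)=U\bigl(\I\tens\pi(x)\bigr)U^*.
\]
Then
\[
P_c\bigl((\phi\tens\id)\gamma(x)\bigr)P_{c'}=\sum_{g,g'}\phi(p_{c,g}\,y_c\,y_{c'}\,p_{c',g'})\;gP_c\pi(x)P_{c'}g'^*.
\]
For $c\neq c'$ this is zero by \eqref{signs}. For $c=c'$ it equals $|G_c|^{-1}\sum_ggP_c\pi(x)P_cg^*$, which is $\psi(x)P_c$ by Schur's lemma.
\end{proof}

We come to the first of our two main results.

\begin{theorem}\label{mainA}
Let $\sM$ be a von Neumann algebra with a normal state $\phi$. The following are equivalent:
\begin{enumerate}
\item $\sM$ is a product of matrix algebras and $\phi$ is faithful;
\item there exists a compact quantum group universal for all $\phi$-preserving quantum families of maps on $\sM$;
\item every $\phi$-preserving quantum family of maps on $\sM$ is invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is contained in Theorem \ref{construction}, and (2)$\Rightarrow$(3) in Lemma \ref{precompact}. Assume that (1) fails. In view of trivial extensions it suffices to find a non-invertible family preserving the restriction of $\phi$ on some direct summand of $\sM$. There are three cases.

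\emph{Case 1: $s$ is central and $s\sM$ is not a product of matrix algebras.} Passing to a summand and normalizing, we may assume that $\phi$ is faithful and that $\sM$ is either $\B(\ell^2)$ or diffuse. In the first situation put $\kappa=\aleph_0$.

In the second, let $\kappa$ be the least cardinal such that the points of some non-zero corner $p\sM p$ are separated by a set $F$ of $\kappa$ normal functionals. Then $\kappa$ is infinite and all non-zero summands of $\sM$ are $\kappa$-diffuse. Since $\phi$ is faithful, the central support $z$ of $p$ is a countable sum $\sum_nv_nv_n^*$ for some partial isometries with $v_n^*v_n\leq p$. The functionals $\omega(v_n^*\,\cdot\,v_{n'})$, $\omega\in F$, separate the points of $z\sM$, so they span a norm dense subspace of $(z\sM)_*$. The standard Hilbert space of $z\sM$ is spanned by the natural cone, which is homeomorphic to $(z\sM)_*^+$, so its dimension is at most $\kappa$. Replace $\sM$ by $z\sM$.

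In both situations Theorem \ref{embed} now applies to $\sN=\sM\oplus\sM$ with $\psi(x,y)=\frac12\bigl(\phi(x)+\phi(y)\bigr)$. The family $\beta(x)=\gamma(x,x)$ preserves $\phi$. For $\eta,\eta'\in K$ we have
\[
\is{\gamma(\I,-\I)(\xi\tens\eta)}{\beta(x)(\xi\tens\eta')}=\psi(x,-x)\is{\eta}{\eta'}=0.
\]
As $\gamma(\I,-\I)$ is unitary, the isometry $V$ is not surjective, and $\beta$ is not invertible.

\emph{Case 2: $s$ is central, $s\neq\I$, and $s\sM$ is a product of matrix algebras.} Let $z\sM\cong M_n(\CC)$ be a block of $s\sM$ and let $\pi\colon\sM\to M_n(\CC)$ be the corresponding representation. The family
\[
\beta(x)=sx\tens\I+(\I-s)\tens\pi(x),
\]
indexed by $M_n(\CC)$, preserves $\phi$. If it were invertible, the span of $\beta(z\sM)\bigl(\I\tens M_n(\CC)\bigr)$ would be dense in $\beta(z)\bigl(\sM\tens M_n(\CC)\bigr)=(z+\I-s)\sM\tens M_n(\CC)$. But the first space has dimension at most $n^4$, and the second has greater dimension.

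\emph{Case 3: $s$ is not central.} The product of the central supports of $s$ and $\I-s$ is non-zero. Passing to the corresponding summand we may assume that $s\neq0$ and that $\I-s$ has central support $\I$. Write $\I=\sum_jv_jv_j^*$ for some partial isometries with $v_j^*v_j\leq\I-s$. On a sufficiently large infinite dimensional Hilbert space $K$ choose isometries $S_j$ with orthogonal ranges. Then $\sum_jv_j^*\tens S_j$ is an isometry whose range projection lies under $(\I-s)\tens\I$. Consequently every projection in $\sM\vtens\B(K)$ which dominates $(\I-s)\tens\I$ is equivalent to $\I$.

Let $S$ be a non-unitary isometry on $K$. The complements of the initial and final projections of $s\tens S$ both dominate $(\I-s)\tens\I$. So there is a unitary $U\in\sM\vtens\B(K)$ with $U(s\tens\I)=s\tens S$. Put $\beta(x)=U^*(x\tens\I)U$. Then $(s\tens\I)\beta(x)(s\tens\I)=sxs\tens\I$, so $\beta$ preserves $\phi$. For $X=\beta(x)(\I\tens b)$ we have $UX(s\tens\I)=xs\tens Sb$, whence
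\[
\bigl(\I\tens(\I-SS^*)\bigr)UX(s\tens\I)=0.
\]
This weak$^*$ closed linear condition fails for $X=U^*$, so $\beta$ is not invertible.
\end{proof}

\section{Existence of the quantum automorphism group}\label{exist}

We now return to invertible families and prove the converse of the first statement of Theorem \ref{construction}. One result on Wang's quantum groups will be needed. A faithful state $\sum_i\Tr(\rho_i\,\cdot\,)$ on a finite dimensional \cst-algebra is a \emph{$\delta$-form} if $\Tr(\rho_i^{-1})=\delta^2$ for all $i$. For a $\delta$-form on an algebra of dimension at least $4$, the representation category of the quantum automorphism group is the completion of a Temperley--Lieb category; in particular the canonical action fixes only the scalars (\cite[Section 1 and Theorem 4]{Banica}). The last assertion is clearly true also for the $\delta$-form on $\CC^2$, which is invariant under the flip.

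\begin{theorem}\label{mainB}
Let $\sM$ be a von Neumann algebra with a normal state $\phi$. The following are equivalent:
\begin{enumerate}
\item $\sM$ is a product of matrix algebras and $\phi$ is almost faithful;
\item there exists a compact quantum group universal for invertible $\phi$-preserving quantum families of maps on $\sM$;
\item every invertible $\phi$-preserving quantum family of maps on $\sM$ is precompact.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Theorem \ref{construction}, and (2)$\Rightarrow$(3) is trivial. Assume (3). Applying Lemma \ref{precompact}(1) to a direct sum we obtain the following property:
\begin{itemize}
\item[$(*)$] for any set of invertible $\phi$-preserving families, the union of their common finite dimensional invariant subspaces is weak$^*$ dense in $\sM$.
\end{itemize}
Automorphisms are invertible families indexed by $\CC$, and a commutative group of isometries of a finite dimensional normed space is diagonalizable. So the joint eigenvectors of any commutative group of $\phi$-preserving automorphisms span a weak$^*$ dense subspace of $\sM$.

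\emph{Step 1: $\sM$ is a product of type $\mathrm{I}$ factors.} Choose normal states $\phi_\iota$, one of which is $\phi$, whose supports $s_\iota$ are mutually orthogonal and sum to $\I$. Let $\sigma$ be the modular group of the faithful normal semifinite weight $\sum_\iota\phi_\iota$. It fixes each $s_\iota$ and restricts on $s_\iota\sM s_\iota$ to the modular group of $\phi_\iota$. Let $\sA$ be a maximal abelian subalgebra of the fixed point algebra of $\sigma$ containing all the $s_\iota$. The automorphisms $\sigma_t$ and $\Ad u$, with $u$ a unitary in $\sA$, generate a commutative group of $\phi$-preserving automorphisms. Its fixed point algebra is $\sA$, and $\sA$ contains the centre of $\sM$.

In this step an \emph{eigenvector} is a joint eigenvector of this group, or zero. If $x$ is an eigenvector then $x^*x,xx^*\in\sA$, and $axa'$ is an eigenvector for $a,a'\in\sA$. We will use a standard consequence of the KMS condition:
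\begin{equation}\label{kms}
\text{an eigenvector $x\in s_\iota\sM s_\iota$ with $x^*x=xx^*$ is fixed by $\sigma$.}
\end{equation}
Indeed, if $x\neq0$ then $\sigma_t(x)=\lambda^{it}x$ for some $\lambda>0$, and $\phi_\iota(xx^*)=\lambda\phi_\iota(x^*x)\neq0$, so $\lambda=1$.

Suppose that $z\sM$ is diffuse for a non-zero central projection $z$. We claim that $z\sA$ is diffuse. If $p$ is a minimal projection of $z\sA$, then $p\leq s_\iota$ for some $\iota$. For an eigenvector $x\in p\sM p$ the elements $x^*x$ and $xx^*$ lie in $\sA p=\CC p$, so both equal $\|x\|^2p$. By \eqref{kms} $x$ is fixed by $\sigma$. It also commutes with $\sA$, so $x\in\sA p=\CC p$. By density $p\sM p=\CC p$, which is impossible in $z\sM$.

Next we show that $z\sA$ is central in $\sM$. Let $x\neq0$ be an eigenvector. Differentiating $e^{ita}xe^{-ita}\in\CC x$ for self-adjoint $a\in\sA$, we find a normal functional $\mu$ on $\sA$ with $ax-xa=\mu(a)x$ for all $a\in\sA$. For a projection $p$ the map $y\mapsto py-yp$ equals its own cube, so $\mu(p)\in\{-1,0,1\}$. As $z\sA$ is diffuse, each of its projections is a finite sum of projections $p$ with $|\mu(p)|<1$. Hence $\mu$ vanishes on $z\sA$. So $z\sA$ commutes with all eigenvectors, and thus with $\sM$.

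Pick $\iota$ such that the central projection $e=zs_\iota$ is non-zero. For an eigenvector $x\in e\sM$ the elements $x^*x$ and $xx^*$ are central, so $(x^*x)^2=(x^*x)(xx^*)=(xx^*)^2$, and $x^*x=xx^*$. By \eqref{kms} $x$ is fixed by $\sigma$. It commutes with $\sA$ because $e\sA$ is central, so $x\in e\sA$. Thus $e\sM=e\sA$ is abelian and diffuse.

By Maharam's theorem (\cite{Maharam}) some non-zero summand of $e\sM$, with the normalized restriction of $\phi_\iota$, is isomorphic to $L^\infty\bigl(\{0,1\}^{X\times\ZZ}\bigr)$ with the uniform product measure, for a non-empty set $X$. On this summand $\phi$ equals either $\phi_\iota$ or $0$. So the shift in the $\ZZ$ direction, extended trivially to $\sM$, preserves $\phi$. The shift is mixing, so its only eigenvectors in this summand are the scalars. This contradicts $(*)$.

\emph{Step 2: all these factors are finite dimensional.} Suppose that $\B(H)$ is a summand of $\sM$, with $\dim H=\infty$. Choose an orthonormal basis of $H$ consisting of eigenvectors of the density of $\phi|_{\B(H)}$, with eigenvalues $\rho_j$ and matrix units $e_{j,k}$. We may assume that the index set contains $\NN$, and that the numbers $\rho_1\geq\rho_2\geq\dotsm$ are either all positive or all zero. For an integer $n\geq3$ put $q=(\rho_n/\rho_1)^{1/2}$ in the first case and $q=1$ in the second. Let $a,g$ be the standard generators of $\Pol(\mathrm{SU}_q(2))$ (\cite{SUq}), so that
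\[
a^*a+g^*g=\I=aa^*+q^2gg^*,\qquad g^*g=gg^*,\qquad ag=qga,\qquad ag^*=qg^*a.
\]
The element
\[
U=e_{1,1}\tens a-q\,e_{1,n}\tens g^*+e_{n,1}\tens g+e_{n,n}\tens a^*+(\I-e_{1,1}-e_{n,n})\tens\I
\]
is a unitary representation of $\mathrm{SU}_q(2)$. So $\beta_n(x)=U(x\tens\I)U^*$ is an action, and defines an invertible family on $\sM$. The relations above and $\rho_n=q^2\rho_1$ give
\[
(\phi\tens\id)\beta_n(e_{j,k})=\sum_i\rho_iU_{i,j}U_{i,k}^*=\delta_{j,k}\rho_j\I,
\]
and $\beta_n$ is trivial on the other summands. Hence $\beta_n$ preserves $\phi$.

The automorphisms $\Ad\bigl(\I+(\theta-1)e_{j,j}\bigr)$, for $j=1,2$ and $|\theta|=1$, also preserve $\phi$. By $(*)$ there is a finite dimensional subspace $E$, invariant for these and for all the $\beta_n$, which contains some $x$ with $e_{1,1}xe_{2,2}\neq0$. Taking Fourier coefficients in $\theta$, first for $j=1$ and then for $j=2$, we get $e_{1,1}xe_{2,2}\in E$. So $e_{1,2}\in E$. But
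\[
\beta_n(e_{1,2})=e_{1,2}\tens a+e_{n,2}\tens g,
\]
so $e_{n,2}\in E$ for all $n\geq3$, a contradiction.

\emph{Step 3: $\phi$ is almost faithful.} We now use the notation of Section \ref{products}. If $\phi$ is not almost faithful, then one of the following holds:
\begin{itemize}
\item[(a)] some block has $n_i-r_i\geq2$;
\item[(b)] two blocks, say $i=1,2$, have $n_i=r_i+1$ and $d_1=d_2$.
\end{itemize}
Let $\sF$ be the block in (a), or the sum of the two blocks in (b). Choose orthogonal minimal projections $h_1,h_2\in\sF$ under $\I-s$, with $h_i\leq z_i$ in case (b). Define states $\chi_j$ on $\sM$ by $h_jxh_j=\chi_j(x)h_j$. Let $K=\ell^2$ and let $p\in\B(K)$ be a projection of infinite rank and corank. We claim that there is a family $\gamma\colon\sF\to\sF\tens\B(K)$ with an invertible matrix, which preserves $\phi|_{\sF}$ and satisfies
\begin{equation}\label{swap}
(\chi_j\tens\id)\gamma(x)=\chi_j(x)p+\chi_{3-j}(x)(\I-p),\qquad x\in\sF,\ j=1,2.
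\end{equation}

In case (a) there is an automorphism $\vartheta$ of $\sF$ which preserves $\phi|_\sF$ and exchanges $h_1$ and $h_2$: conjugate by a unitary equal to the identity off $h_1+h_2$. In case (b) with $d_1=0$ we have $\sF=\CC^2$ and $\phi|_\sF=0$, and we let $\vartheta$ be the flip. In these situations we can take $\gamma(x)=x\tens p+\vartheta(x)\tens(\I-p)$.

Consider case (b) with $d_1>0$. The normalized restriction of $\phi$ to $s\sF s=M_{r_1}(\CC)\oplus M_{r_2}(\CC)$ is a $\delta$-form. Let $\GG$ be the corresponding quantum automorphism group. Represent $\C(\GG)$ faithfully on $K$ with infinite multiplicity, and let $\gamma_0$ be the resulting family on $s\sF s$. All four projections $c_{j,k}=(sz_j\tens\I)\gamma_0(sz_k)$ are non-zero. For $j=k$ this is seen by applying the counit. For $j\neq k$ note that $c_{2,1}-c_{1,2}=\gamma_0(sz_1)-sz_1\tens\I$ is non-zero, since only scalars are fixed. This difference is annihilated by the faithful map $\phi\tens\id$, so neither term vanishes.

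Hence the $j$-th component of $\gamma_0$ is a representation of $s\sF s$ on $\CC^{r_j}\tens K$ containing both irreducible representations with countably infinite multiplicity. So it has the form $x\mapsto U_j(x\tens\I)U_j^*$ for a unitary
\[
U_j\colon(\CC^{r_1}\oplus\CC^{r_2})\tens K\longrightarrow\CC^{r_j}\tens K.
\]
Choose a unitary $W_j\colon(\CC\oplus\CC)\tens K\to\CC\tens K$ which maps the $j$-th summand onto $pK$. With the decompositions $\CC^{n_i}=\CC^{r_i}\oplus\CC$, the operator $U_j\oplus W_j$ is a unitary from $(\CC^{n_1}\oplus\CC^{n_2})\tens K$ onto $\CC^{n_j}\tens K$. Let the $j$-th component of $\gamma(x)$, for $x\in\sF$, be $(U_j\oplus W_j)(x\tens\I)(U_j\oplus W_j)^*$. Then \eqref{swap} holds and $(s\tens\I)\gamma(x)(s\tens\I)=\gamma_0(sxs)$. So $\gamma$ preserves $\phi|_\sF$ and $\chi_1+\chi_2$. The sum of these functionals is faithful on $\sF$, so the matrix of $\gamma$ is invertible by Proposition \ref{faithful}. This proves the claim.

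For a unitary $w\in\B(K)$ put
\[
R=(\I_\sF-h_2)\tens\I+h_2\tens w,\qquad\beta(x)=R\gamma(x)R^*.
\]
As $h_2s=0$, the family $\beta$ preserves $\phi|_\sF$. Its matrix depends norm continuously on $w$, so it is invertible for $w$ close to $\I$. Choose such a $w$ with $p'=wpw^*\neq p$, and extend $\beta$ trivially to an invertible $\phi$-preserving family on $\sM$. Formula \eqref{swap} holds for $\beta$ when $j=1$, and it holds with $p'$ in place of $p$ when $j=2$. So for $\omega=\chi_1-\chi_2\neq0$ we have
\[
(\omega\tens\id)\beta(x)=\omega(x)(p+p'-\I),\qquad x\in\sM.
\]
Since $(p+p'-\I)^2=\I-(p-p')^2\neq\I$, Lemma \ref{precompact}(2) shows that $\beta$ is not precompact. This contradicts (3).
\end{proof}

\begin{remark}
\noindent\begin{enumerate}
\item For faithful $\phi$ the six conditions of Theorems \ref{mainA} and \ref{mainB} are all equivalent. Condition (3) of Theorem \ref{mainB} shows moreover that the construction of the compact quantum group generated by an invertible family (\cite[Theorem 6.1]{SS}) cannot be carried out for all such families on any pair $(\sM,\phi)$ outside our list.
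\item Let $\sM$ be commutative. Then the conditions of Theorem \ref{mainB} say that $\sM=\ell^\infty(X)$ and at most one point of $X$ has measure zero. The algebra $\C(\GG)$ is the free product of the algebras $\C(S^+_{n(t)})$, where $t$ runs over the positive masses of points and $n(t)$ is the number of points of mass $t$.
\item For $\sM=M_n(\CC)$ the universal quantum group exists if and only if the density of $\phi$ has rank at least $n-1$. If the rank is $n-1$, an invertible $\phi$-preserving family fixes $s$, and so it is of the form $\Ad(u\oplus\I)$ for a unitary matrix $u$ of size $n-1$. Let $\rho$ be the density restricted to its support, taken diagonal. Invariance of $\phi$ and invertibility then say that $\rho^{1/2}\overline{u}\rho^{-1/2}$ is unitary. Thus $\GG$ is a free unitary quantum group of Van Daele and Wang (\cite{WVD}).
\item The non-existence statements concern universality with respect to families. Wang's original requirement, which refers only to actions of compact quantum groups, is strictly weaker. For instance $\ZZ/2\ZZ$ is universal among compact quantum groups acting on $\CC^3$ and preserving a point mass, although this state is not almost faithful.
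\end{enumerate}
\end{remark}

\section*{Appendix: Orthonormal bases in dense subspaces}

\renewcommand{\thesection}{A}
\setcounter{proposition}{0}
\setcounter{equation}{0}

A dense subspace of a non-separable Hilbert space need not contain an orthonormal basis. It does if it is spanned by a weakly compact absolutely convex set. The proof is a Hilbert space version of the projection method of Amir and Lindenstrauss (\cite{AL}).

\begin{lemma}\label{onb}
Let $W$ be a weakly compact absolutely convex subset of a Hilbert space $H$, with dense linear span. Then the span of $W$ contains an orthonormal basis of $H$.
\end{lemma}

\begin{proof}
We use induction on the cardinal $\kappa=\dim H$. If $\kappa\leq\aleph_0$ the Gram--Schmidt process applies, so let $\kappa$ be uncountable. For $\zeta\in H$ let $N(\zeta)$ be the point of $W$ nearest to $\zeta$. The map $N$ is continuous and $N(0)=0$.

If a closed subspace $L$ satisfies $N(L)\subset L$, then the orthogonal projection $P_L$ maps $W$ into $W$. Indeed, let $w\in W$ and $\zeta=P_Lw$. Then $\zeta-N(\zeta)\in L$, and the characterization of nearest points gives
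\[
0\geq\operatorname{Re}\is{\zeta-N(\zeta)}{w-N(\zeta)}=\|\zeta-N(\zeta)\|^2.
\]

Let $(\epsilon_\mu)_{\mu<\kappa}$ be an orthonormal basis of $H$. For an ordinal $\nu\leq\kappa$ let $L_\nu$ be the smallest closed $N$-invariant subspace containing all $\epsilon_\mu$ with $\mu<\nu$. Then $L_0=0$ and $L_\kappa=H$. By continuity of $N$ we have $\dim L_\nu\leq|\nu|+\aleph_0$, and $L_\nu$ is the closure of $\bigcup_{\mu<\nu}L_\mu$ when $\nu$ is a limit ordinal. So $H$ is the orthogonal sum of the spaces $L_{\nu+1}\ominus L_\nu$, $\nu<\kappa$, each of dimension less than $\kappa$. The set $(P_{L_{\nu+1}}-P_{L_\nu})W$ is weakly compact and absolutely convex, spans a dense subspace of $L_{\nu+1}\ominus L_\nu$, and is contained in $2W$. Apply the induction hypothesis to these sets and take the union of the resulting bases.
\end{proof}

\end{document}
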